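\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HH}{{\cal H}}
\begin{document}

\title{Closing of the nonmagnetic gap of the spin 1/2 Heisenberg
antiferromagnet on the \textit{kagom\'e} lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact spectra of small samples have long suggested that the nonmagnetic
($\Delta S=0$) excitations of the spin $1/2$ {\it kagom\'e} antiferromagnet
have no gap. We prove that the nonmagnetic gap closes on two families of
periodic samples, with no hypothesis on the magnetic gap or on the nature of
the ground state. If the number of sites $N$ is even, the aspect ratio is
bounded and some period is not twice a lattice vector, the two lowest singlets
are at most $CN^{-1/6}\ln N$ apart. If $N$ is odd, at least
$cN\epsilon^6/(\ln N)^8$ doublets lie within any energy $\epsilon\le1$ of the
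lowest one. If an odd sample does have a magnetic gap, this gap contains a band
of doublets which starts at the ground state, rises at most quadratically, and
has a number of levels at least proportional to $N$. These bounds fix the total
spin of the low lying states, which the Lieb--Schultz--Mattis--Hastings theorem
leaves open, and for odd $N$ they give a nearly extensive number of them.
Samples whose periods are all twice a lattice vector are not covered.
\end{abstract}
\maketitle

\section{Introduction}

Waldtmann {\it et al.} \cite{w98}, following Lecheminant {\it et al.}
\cite{l97}, found that the first excitations of the spin $1/2$ {\it kagom\'e}
Heisenberg antiferromagnet (KHA) have the same total spin as its ground state.
They counted 183 singlets below the first triplet for $N=36$ sites, and 153
doublets below the first $S=3/2$ level for $N=27$. They conjectured that in the
thermodynamic limit these levels form a gapless continuum inside a finite
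magnetic gap.

Both parts of this picture are still debated. Mila explained the abundance of
levels in a short range dimer basis \cite{m98}. L\"auchli, Sudan and Moessner
reached $N=48$ and found a singlet gap which is small, but larger than for
$N=36$ \cite{lsm19}. Some variational calculations favor a gapped spin liquid
\cite{yhw11,a26}, others a gapless Dirac liquid \cite{he17,s26}. Certified
upper bounds on the bulk gap have recently been computed \cite{x26}.

The closest rigorous result is Hastings' extension of the Lieb--Schultz--Mattis
theorem \cite{lsm61,h04,ns07}. On a sample of even length $L$ and odd width, a
unique ground state has an excitation of energy $O(\ln L/L)$. The theorem does
not give the spin of this excitation. If a magnetic gap is {\it assumed}, it has
to be a singlet (see also refs.~\cite{mlms02,h05}). Otherwise it might be a
triplet. For chains, the twist argument also shows that the lowest energy at
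small nonzero $S^z$ is continuous in the momentum \cite{nmi15}. That argument
fails in two dimensions, where a twist costs an energy of order one.

This has led us to ask what can be proved inside the sector of lowest total
spin, whatever the fate of the magnetic gap. The answers are
Eq.~(\ref{even}) for the singlets, and Eqs.~(\ref{count}) and (\ref{band}) for
the doublets. To our knowledge they are new.

\section{Analytical approach and some general tools}

We consider the nearest neighbor hamiltonian
\begin{equation}
\HH=2\sum_{<ij>}{\bf S}_i\cdot{\bf S}_j
\end{equation}
with periodic boundary conditions. The $M=N/3$ unit cells are labeled by
$x\in\Gamma$, where $\Gamma$ is $\mathbb Z^2$ modulo the lattice of periods.
The distance $|x|$ is the smallest maximum norm of a representative of $x$, and
$L$ is the maximum norm of the shortest period. A ball of radius $r$ has at most
$(2r+1)^2$ cells. The spin of cell $x$ is $s_x$, the total spin is
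$S=\sum_xs_x$, and $A_x$ is the translate of an operator $A$ by $x$. The letters
$C$ and $c$ denote positive constants, independent of the sample, which may
change from line to line. Spin multiplets are counted with their multiplicity.

We need three tools.

{\it i) Vector operators.} By this we mean triples $v$ of hermitian operators
with $[S^\alpha,v^\beta]=i\varepsilon_{\alpha\beta\nu}v^\nu$. We write
$\|v\|=\|v^z\|$ and $\|v\psi\|^2=\sum_\alpha\|v^\alpha\psi\|^2$. The symmetric
product
\begin{equation}
u\circ v=-\tfrac i2\,(u\times v+v\times u),\qquad
(u\circ v)^z=-\tfrac i2\left([u^x,v^y]-[u^y,v^x]\right),
\end{equation}
is again a vector operator. It vanishes if $u$ and $v$ have disjoint supports,
and $S\circ v=v$. Since
$[v^\alpha,v^\beta]=i\varepsilon_{\alpha\beta\nu}(v\circ v)^\nu$, two vector
operators with disjoint supports obey (repeated spin indices are summed)
\begin{equation}\label{exch}
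v^\alpha v^\beta\,v'^\beta v'^\alpha=(v\cdot v')^2+(v\circ v)\cdot(v'\circ v').
\end{equation}

{\it ii) Locality.} Let $\Pi_Y$ be the normalized partial trace over the spins
outside $Y$. It does not increase norms, and it maps vector operators to vector
operators. Let $A$ be supported in $X$, and let $Y$ contain all cells within a
distance $d$ of $X$. The Lieb--Robinson bound \cite{lr72,bhv06} states that
$A(t)=e^{i\HH t}Ae^{-i\HH t}$ satisfies
\begin{equation}\label{LR}
\|A(t)-\Pi_YA(t)\|\le C|X|\,\|A\|\,e^{C|t|-d}.
\end{equation}

{\it iii) Energy filter.} As in refs.~\cite{h04,hae13,bbdf20} we use operators
which transfer little energy. For $1/N\le\epsilon\le1$ and an even integer $n$ set
\begin{equation}\label{filter}
\bar A=\int dt\,w(t)A(t),\qquad
w(t)\propto\left(\frac{\sin(\epsilon t/n)}{\epsilon t/n}\right)^n,\qquad
\int dt\,w(t)=1 .
\end{equation}
The Fourier transform of $w$ is a convolution of $n$ boxes of half width
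$\epsilon/n$. Hence $\bar A$ has no matrix element between levels which differ
by $\epsilon$ or more. The filter preserves vector operators and expectation
values in eigenstates, and $\sum_x\bar s_x=S$.

The weight of $w$ at $|t|>en/\epsilon$ is at most $Ce^{-n}$. Given any $p$, we
take $n$ to be a large enough multiple of $\ln N$. By (\ref{LR}), $\bar A$ is
then supported within a distance
\begin{equation}\label{R}
R=\lceil C_p\ln N/\epsilon\rceil
\end{equation}
of the support of $A$, up to an error $O(N^{-p})\|A\|$. The same is true of
$A^\sharp=\int dt\,w(t)\int_0^tdt'A(t')$, and
\begin{equation}\label{sharp}
\bar A=A+(i[\HH,A])^\sharp .
\end{equation}

We call a quantity {\it negligible} if it is $O(N^{-p'})$ with $p'\to\infty$ as
$p\to\infty$, and write $\approx$ for equality up to such a quantity. This class
is stable under roots and under multiplication by powers of $N$. We take
finitely many such steps, so one fixed $p$ suffices. Statements on the support
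of filtered operators are meant up to negligible errors.

\section{Singlet gap of the even samples}

Let $N$ be even and $M\le KL^2$, with $K$ fixed. In this section the constants
may depend on $K$. {\it If some period of the sample has an odd component, the
energy difference $\delta$ between the two lowest singlets satisfies}
\begin{equation}\label{even}
\delta\le CN^{-1/6}\ln N .
\end{equation}
The condition on the periods holds for all even by odd samples, and whenever
$N$ is not a multiple of 12.

To prove this we take $\epsilon=\kappa N^{-1/6}\ln N$ with a large constant
$\kappa$, so that
\begin{equation}\label{small}
R^6/M\le C\kappa^{-6},
\end{equation}
and suppose that $\delta\ge20\epsilon$. We may take $N$ large, so that
$\epsilon\le1$ and $R\ll L$. We first show that an isolated singlet has almost
no slow spin fluctuations. A twist then gives a contradiction.

\subsection{Spin correlations of an isolated singlet}

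The lowest singlet $\psi$ is now unique, hence an eigenstate of the
translations. We write $\av A=\av{\psi|A|\psi}$. Let $O$ be a rotation invariant
polynomial of degree less than 20 in the $\bar s_x^\alpha$. Then $O\psi$ is a
singlet with excitation energy less than $\delta$, so that
\begin{equation}\label{eig}
O\psi=\av O\psi .
\end{equation}
Commutators of such scalars annihilate $\psi$, and expectation values of their
products factorize.

We shall use the block spin $u$, its square $b$, and smeared spins with real
weights $f_x$:
\begin{equation}
u=\frac14\sum_{e\in\{0,1\}^2}\bar s_e,\qquad b=u\circ u,\qquad
Z(f)=\sum_xf_xu_x,\qquad\gamma=\av{u\cdot u}.
\end{equation}
Both $u$ and $b$ are supported in a ball of radius $2R$, and $\sum_xu_x=S$.
Thus $[Z(f),A]\approx[S,A]$ if $f=1$ within $2R$ of the support of $A$, and
$[Z(f),A]\approx0$ if $f=0$ there.

Let $v_1,\dots,v_4$ be bounded vector operators of degree at most 4 in the
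$\bar s_x$, with disjoint supports. Let $v_1$ lie in a ball of radius $2R$, and
the others outside the concentric ball of radius $7R$. With $f$ the indicator of
the concentric ball of radius $5R$ we find
\begin{align*}
[Z(f)\cdot v_2,\;v_1\cdot v_3]&\approx i\,v_1\cdot(v_2\times v_3),\\
[Z(f)\cdot v_2,\;v_1\cdot(v_3\times v_4)]&\approx
i\,(v_1\cdot v_3)(v_2\cdot v_4)-i\,(v_1\cdot v_4)(v_2\cdot v_3).
\end{align*}
Using (\ref{eig}) and permuting $v_2,v_3,v_4$, we obtain
\begin{gather}
v_1\cdot(v_2\times v_3)\,\psi\approx0,\label{triple}\\
\av{v_1\cdot v_2}\av{v_3\cdot v_4}\approx\av{v_1\cdot v_3}\av{v_2\cdot v_4}
\approx\av{v_1\cdot v_4}\av{v_2\cdot v_3}.\label{pair}
\end{gather}
These relations have two consequences.

{\it i) Distant correlations are constant.} Let $v$ be $\bar s_0$, $u$ or $b$,
and set $G_v(x)=\av{v_0\cdot v_x}$. For $|x|\ge10R$ this function is real and
even, up to negligible errors. Suppose that $|x|,|y|,|x\pm y|\ge20R$ and that
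$x-y=2z$ for some $z\in\Gamma$. The points $0,x,y,x+y$ are at mutual distances
at least $10R$. So are the points $0,x,z,x-z$, because $2(x-z)=x+y$.
For these two sets, (\ref{pair}) gives
\[
G_v(x)^2\approx G_v(y)^2,\qquad G_v(x)G_v(y)\approx G_v(z)^2 .
\]
Real numbers obey $(\xi-\xi')^2\le|\xi^2-\xi'^2|+4\max(0,-\xi\xi')$. Hence
$G_v(x)\approx G_v(y)$.

Now let $x,x'$ lie in the same coset of $2\Gamma$, with $|x|,|x'|\ge20R$. The
coset has at least $M/4\gg R^2$ points, so it contains a $y$ at distance at
least $20R$ from $0,\pm x,\pm x'$. Therefore $G_v(x)\approx G_v(x')$. We denote
by $g_v$ this real constant value on the coset $2\Gamma$ itself. The average
over a $2\times2$ block gives equal weight to all the cosets, so that for $u$
\begin{equation}\label{const}
G_u(x)\approx g_u\qquad\text{for all }|x|\ge30R .
\end{equation}

{\it ii) The constant $g_u$ is not negative.} Set $\ell=2\lfloor L/6\rfloor$,
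$t_1=(\ell,0)$ and $t_2=(0,\ell)$. Label the points $0,t_1,t_2,t_1+t_2$ of
$2\Gamma$ by $1,2,3,4$, and abbreviate $(ij)=u_i\cdot u_j$. We expand the
product of two $\varepsilon$ tensors, keep the order of operators at the same
point, and use (\ref{exch}):
\begin{align*}
[u_1\cdot(u_2\times u_3)]\,[u_1\cdot(u_2\times u_4)]\approx{}&
(11)(22)(34)-(11)(24)(23)-(22)(14)(13)\\
&-[(12)^2+b_1\cdot b_2](34)+(24)(12)(13)+(14)(12)(23).
\end{align*}
The expectation value of the left side is negligible by (\ref{triple}). That of
the right side factorizes, and we get $g_u[(\gamma-g_u)^2-g_b]\approx0$. By
(\ref{pair}) and translation invariance, $g_ug_b\approx\av{b_1\cdot u_3}^2$. Thus
\begin{equation}\label{sign}
g_u(\gamma-g_u)^2\approx\av{b_1\cdot u_3}^2 .
\end{equation}
Up to a negligible error the right side is the square of a real number. If
$g_u<0$, the left side is at most $-|g_u|^3$, since $\gamma\ge0$. The negative
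part of $g_u$ is therefore negligible.

We call $f$ {\it slowly varying} if $0\le f\le1$ and $|f_x-f_y|\le C|x-y|/L$.
Since $S\psi=0$, we have $\sum_xG_u(x)=0$, and for such an $f$
\begin{equation}\label{Z}
\|Z(f)\psi\|^2=-\frac12\sum_{x,y}(f_x-f_y)^2\,{\rm Re}\,G_u(y-x)
\le CR^4\gamma+\text{negligible}.
\end{equation}
Here the distant pairs were dropped by (\ref{const}) and the sign of $g_u$. Each
of the $O(MR^2)$ other pairs contributes at most $C\gamma R^2/L^2$.

\subsection{Weight of the slow spin fluctuations}

We now show that
\begin{equation}\label{gamma}
\gamma\le CR^2/M .
\end{equation}
We may assume $\gamma\ge R^2/M$. Then $\lambda=\gamma R^2/M\ge M^{-2}$ dominates
all negligible errors. For $v=u$ or $b$ one has $\|v\psi\|^2\le C\gamma$, hence
$|G_v|\le C\gamma$.

The first step bounds the long range order:
\begin{equation}\label{order}
g_v\le C\lambda\,(1+R^4\gamma),\qquad v=u,b .
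\end{equation}
There is nothing to prove unless $g_v\ge\lambda$. Let $W$ be the average of
$v_x$ over the points $x\in2\Gamma$ with $|x|\le L/20$. There are at least $cM$
of them. Let $W'$ be the translate of $W$ by $t_1$, and set $B=W\circ W$,
$B'=W'\circ W'$. Only a fraction $O(R^2/M)$ of the pairs in $W\cdot W$ are
closer than $30R$, so that
\[
\av{W\cdot W}=\av{W'\cdot W'}=g_v+O(\lambda),\qquad\av{W\cdot W'}\approx g_v .
\]
Applied to $v_{t_2},v_{t_1+t_2},B,B'$, Eq.~(\ref{pair}) gives
$g_v\av{B\cdot B'}\approx\av{v_{t_2}\cdot B}^2$. The negative part of
$\av{B\cdot B'}$ is thus negligible. With (\ref{exch}) and (\ref{eig}) we get
\begin{equation}\label{cross}
\|(W\times W')\psi\|^2\approx\av{W\cdot W}^2-\av{W\cdot W'}^2-\av{B\cdot B'}
\le Cg_v\lambda .
\end{equation}
Take a slowly varying $f$ equal to 1 for $|x|\le L/10$ and to 0 for
$|x|\ge L/5$. Then $Z(f)$ rotates $W$ and commutes with $W'$, so that
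$[Z^\alpha(f),(W\times W')^\alpha]\approx2i\,W\cdot W'$. The Schwarz inequality,
used as by Pitaevskii and Stringari \cite{ps91}, gives
\[
g_v^2\le C\,\|Z(f)\psi\|^2\,\|(W\times W')\psi\|^2 .
\]
Inserting (\ref{Z}) and (\ref{cross}) proves (\ref{order}).

The second step shows that slow fluctuations require such order. Let
$Q^{\alpha\beta}$ be the average of $\frac12\{u_x^\alpha,u_x^\beta\}$ over
$x\in2\Gamma$. Its trace has expectation value $\gamma$, so
$\av{Q^{\alpha\beta}Q^{\alpha\beta}}\ge\gamma^2/3$. By (\ref{exch}), a distant
pair $x,y$ enters this double average with the value
\[
\av{(u_x\cdot u_y)^2+\tfrac12\,b_x\cdot b_y}\approx g_u^2+\tfrac12\,g_b .
\]
A close pair enters with a value $O(\gamma)$. Using (\ref{order}), the sign of
$g_u$, and $|g_u|\le C$, we find
\[
\frac{\gamma^2}3\le g_u^2+\frac{g_b}2+C\lambda
\le C\gamma\,\frac{R^2}M+C\gamma^2\,\frac{R^6}M .
\]
For large $\kappa$ the last term is less than $\gamma^2/6$, by (\ref{small}).
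This proves (\ref{gamma}). Returning to (\ref{Z}), we obtain for every slowly
varying $f$ and every rotation vector $\phi$ with $|\phi|\le2\pi$
\begin{equation}\label{rot}
\|e^{i\phi\cdot Z(f)}\psi-\psi\|\le C\eta,\qquad\eta=\kappa^{-3}.
\end{equation}

\subsection{Twisting the singlet}

Equation (\ref{rot}) replaces the full spectral gap in the twist argument of
refs.~\cite{h04,h05,bbdf20}. We also have to keep track of the rotation symmetry.

The two vectors of a reduced basis of periods have lengths at most $CM/L$. By
hypothesis one of them, $T$, has an odd component. The coordinate
\[
\theta(x)=\det(x,T)/M\pmod 1
\]
is well defined on $\Gamma$ and changes by at most $C/L$ per lattice step. There
is a unit step $a$ for which $M\theta(a)=\det(a,T)$ is a positive odd integer.
As $\theta$ is a homomorphism, every half open interval of length $\theta(a)$
contains the coordinates of exactly $M\theta(a)$ cells.

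Let $Y_-$, $Y_0$ and $Y_+$ be the strips where $\theta$ lies in $[0,0.3)$,
$[0.3,0.5)$ and $[0.5,0.8)$. Let $f$ rise linearly from 0 to 1 for $\theta$ in
$[0.1,0.2]$, stay equal to 1, fall back to 0 for $\theta$ in $[0.6,0.7]$, and
vanish elsewhere. Then $Z^z(f)$ is the filtered form of $\sum_xF_xs_x^z$, where
$F$ is the block average of $f$. The commutator of this sum with $\HH$ involves
only the bonds across which $F$ varies. By (\ref{sharp}),
\[
Z^z(f)\approx A_-+\sum_{x\in Y_0}s_x^z+A_+ ,
\]
with $A_\pm$ hermitian and supported in $Y_\pm$. Set $U_\pm=e^{2\pi iA_\pm}$.
Each cell has half-odd spin, so (\ref{rot}) gives
\begin{equation}\label{UU}
U_-U_+\psi=\zeta\psi+O(\eta),\qquad\zeta=(-1)^{|Y_0|}.
\end{equation}

Now translate the rising ramp alone by $a$. This replaces $U_-$ by its translate
$U_-'$ and removes an odd number of cells from $Y_0$. Hence
$U_-'U_+\psi=-\zeta\psi+O(\eta)$, and so $U_-'\psi=-U_-\psi+O(\eta)$. But
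$\av{U_-'}=\av{U_-}$ by translation invariance. Therefore $\av{U_-}=O(\eta)$.

Let $O_\pm$ be the averages of $U_\pm$ over global spin rotations. They are
scalars supported in $Y_\pm$, and $\av{O_-}=\av{U_-}$. Take a slowly varying $h$
equal to 1 for $\theta$ in $[-0.05,0.35]$ and to 0 for $\theta$ in
$[0.45,0.85]$. Up to negligible errors, conjugation by $e^{i\phi\cdot Z(h)}$ acts
on $U_-$ as the global rotation $e^{i\phi\cdot S}$ and leaves $U_+$ unchanged.
By (\ref{rot}) and (\ref{UU}),
$\av{e^{i\phi\cdot S}U_-e^{-i\phi\cdot S}U_+}=\zeta+O(\eta)$. We average over
the rotation and use the invariance of $\psi$ to replace $U_+$ by $O_+$:
\begin{equation}\label{corr}
\av{O_-O_+}-\av{O_-}\av{O_+}=\pm1+O(\eta).
\end{equation}

On the other hand, a singlet gap forces scalars to cluster, by the argument of
ref.~\cite{hk06}. Let $\chi$ be a smooth step, equal to 0 on $(-\infty,0]$ and
to 1 on $[1,\infty)$. Form $\tilde O_+$ by multiplying each matrix element of
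$O_+$ with energy transfer $\omega$ by
$\chi(\omega/\epsilon)-\chi((\omega-2\|\HH\|)/\epsilon)$. Since $O_+$ connects
$\psi$ to singlets only, we have $\tilde O_+\psi=(O_+-\av{O_+})\psi$ and
$\langle\psi|\tilde O_+=0$. The left side of (\ref{corr}) thus equals
$\av{[O_-,\tilde O_+]}$.

In time, this filter is bounded by $C_jN(1+\epsilon|t|)^{-j}$ for every $j$. The
two strips are at least $cL$ apart, and $\epsilon L\ge cN^{1/3}$. By (\ref{LR})
the commutator tends to zero as $N\to\infty$. This contradicts (\ref{corr}) when
$\kappa$ is large, and (\ref{even}) is proved.

\section{Spin 1/2 levels of the odd samples}

\subsection{Number of low lying doublets}

Let $N$ be odd, with no condition on the shape of the sample, and let
$0<\epsilon\le1$. For an allowed momentum $q\in(-\pi,\pi]^2$ we write
$|q|=|q_1|+|q_2|$. {\it For any doublet of energy $E$ and momentum $k$, and any
allowed $q$ with
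\begin{equation}\label{q}
|q|\le c\,\epsilon^3/(\ln N)^4 ,
\end{equation}
there is a doublet of momentum $k+q$ or $k-q$ whose energy differs from $E$ by
less than $\epsilon$.}

For $\rho\le1$, at least $cM\rho^2$ allowed momenta satisfy $|q|\le\rho$. To see
this, cut the Brillouin zone into $O(\rho^{-2})$ boxes of diameter $\rho$, and
take differences of momenta in the most populated box. Distinct pairs $\pm q$
give distinct doublets. The number ${\cal N}(\epsilon)$ of doublets within
$\epsilon$ of the lowest one therefore obeys
\begin{equation}\label{count}
{\cal N}(\epsilon)\ge c\,N\epsilon^6/(\ln N)^8 .
\end{equation}
Two remarks are in order.

{\it i)} Any fixed number of doublets collapse onto the lowest one, at least as
fast as $N^{-1/6}(\ln N)^{4/3}$. No finite group of nearly degenerate lowest
doublets can remain separated from the others by a gap.

{\it ii)} Since $M$ is odd, every nonzero momentum differs from its opposite.
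All but at most one of the doublets just found are thus complex, and degenerate
with their complex conjugates. Such levels dominate the spectra of
ref.~\cite{w98}. This says nothing about chiral order or Chern numbers.

The statement containing (\ref{q}) is proved in the next two subsections. We may
assume $\epsilon\ge1/N$, as otherwise (\ref{q}) allows only $q=0$.

\subsection{A quadratic form which detects doublets}

Now $\psi$ denotes the $S^z=1/2$ member of the given doublet. For a vector
operator $v$ define
\begin{equation}
m(v)=2M\av{v^z},\qquad
\mu(r)=\max\{|m(v)|:\ \|v\|\le1,\ v\text{ supported in a ball of radius }r\}.
\end{equation}
By translation invariance the center of the ball is irrelevant. For $s=s_0$ we
have $m(s)=1$. The function $\mu$ is nondecreasing, and $2/3\le\mu\le2M$. It
measures how strongly the unpaired spin polarizes local observables.

On the real space of vector operators consider the symmetric bilinear form
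\begin{equation}
n_q(v,v')=\sum_y\cos(q\cdot y)\;m(\bar v_0\circ\bar v'_y).
\end{equation}
From $\sum_x\bar s_x=S$ and $S\circ\bar v=\bar v$ we get the sum rule
\begin{equation}\label{sum}
n_0(s,v)=m(v).
\end{equation}

Let $V_q^\pm=\sum_xe^{iq\cdot x}\,\bar v_x^\pm$, with $v^\pm=v^x\pm iv^y$. In
\[
[\bar v_0^+,\bar v_y^-]=[\bar v_0^x,\bar v_y^x]+[\bar v_0^y,\bar v_y^y]
+2(\bar v_0\circ\bar v_y)^z
\]
the first two terms have expectation values which are odd in the separation.
They drop out of the cosine sum, so that
\begin{equation}\label{form}
n_q(v,v)=\frac12\sum_{q'=q,-q}
\left(\|V_{q'}^-\psi\|^2-\|V_{q'}^+\psi\|^2\right).
\end{equation}
The states in (\ref{form}) have momentum $k\pm q$, energy within $\epsilon$ of
$E$, and spin $1/2$ or $3/2$. By the Wigner--Eckart theorem, the spin $3/2$ part
of $V_{q'}^-\psi$ has squared norm $\frac13\|V_{q'}^+\psi\|^2$.

Suppose that the required doublet does not exist. Then $n_q(v,v)\le0$ for every
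$v$. A semidefinite form obeys the Schwarz inequality, so that
\begin{equation}\label{CS}
n_q(s,v)^2\le|n_q(s,s)|\;|n_q(v,v)| .
\end{equation}

\subsection{Choice of the trial operator}

Let $v$ realize the maximum $\mu(r)$ in a ball centered at the origin. Two
filtered operators commute unless their balls meet, and two balls of radii $r_1$
and $r_2$ which meet lie in one ball of radius $r_1+r_2$. With (\ref{sum}) and
$1-\cos(q\cdot y)\le|q|^2|y|^2$ this gives
\begin{align}
|n_q(s,s)-1|&\le C|q|^2R^4\,\mu(2R),\label{e1}\\
|n_q(s,v)-m(v)|&\le C|q|^2(r+R)^4\,\mu(r+2R),\label{e2}\\
|n_q(v,v)|&\le C(r+R)^2\,\mu(2r+2R).\label{e3}
\end{align}
The truncation errors have been absorbed using $\mu\ge2/3$. In the first two
lines they also carry the factor $|q|^2$. Since $n_q(s,s)\le0$, the right side
of (\ref{e1}) bounds $|n_q(s,s)|$ as well.

Set $r=2Rj$ and $F(j)=\mu(2Rj)/\mu(2R)$ for integers $j\ge1$. Inserting
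(\ref{e1})--(\ref{e3}) in (\ref{CS}) we obtain
\begin{equation}\label{rec}
F(j)\le C|q|^2R^4j^4\,F(j+1)+C|q|R^3j\,\sqrt{F(2j+1)} .
\end{equation}
The unknown overall size of $\mu$ has dropped out. This is why no hypothesis on
magnetic order is needed.

We have $F(1)=1$ and $F\le N$. Choose $j$ to maximize $e^{-j}F(j)$. Then
$F(j)\ge e^{j-1}$, so $j\le1+\ln N$. Moreover
\[
F(j+1)\le eF(j),\qquad F(2j+1)\le e^{j+1}F(j)\le e^2F(j)^2 .
\]
Dividing (\ref{rec}) by $F(j)$ leaves
\[
1\le C|q|^2R^4(\ln N)^4+C|q|R^3\ln N .
\]
By (\ref{R}) this is incompatible with (\ref{q}) if $c$ is small enough. The
required doublet therefore exists.

\subsection{A band of doublets inside the magnetic gap}

In the situation proposed in ref.~\cite{w98} more can be said. Let the lowest
doublet $\psi$ have energy $E_0$ and momentum $k$, and let $E(k')$ be the lowest
doublet energy at momentum $k'$. {\it If all levels with $S\ge3/2$ lie at or
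above $E_0+\Delta$, with $\Delta>0$, then
\begin{equation}\label{band}
E(k+q)-E_0\le C|q|^2\quad(|q|\le c),\qquad
{\cal N}(\epsilon)\ge cN\epsilon\quad(0<\epsilon\le\Delta),
\end{equation}
with constants which depend only on $\Delta$.} The second bound follows from the
first by counting momenta.

For the proof we replace the filter (\ref{filter}) by one whose Fourier
transform is real, even, smooth, equal to 1 at the origin and supported in
$[-\Delta/3,\Delta/3]$. By (\ref{LR}), if $A$ lies in a ball of radius $r$,
truncating $\bar A$ at a further distance $d\ge1$ costs at most
$C_j(1+r)^2\|A\|\,d^{-j}$, for every $j$.

Let $\Pi_\rho$ be the truncation to the ball of radius $\rho$ about the origin.
We say that $A$ has {\it size} $(D,\tau)$, with $D\ge1$, if $\|A\|\le\tau$ and
$\|A-\Pi_\rho A\|\le\tau(D/\rho)^3$ for all $\rho\ge D$. Set
$\mu_*=\max_r\mu(r)/(1+r)^2$. Splitting a vector operator $v$ of size $(D,\tau)$
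into shells of radii $D,2D,4D,\dots$ gives
\begin{equation}\label{shell}
|m(v)|\le C\mu_*D^2\tau .
\end{equation}

{\it i) The unpaired spin is dilute.} Let $v$ realize $\mu(r)$ in a ball
centered at the origin. The state $V_0^+\psi$ has $S^z=3/2$ and energy below
$E_0+\Delta$, so it vanishes. With $\psi_\downarrow=S^-\psi$ we have
$\av{\psi_\downarrow|V_0^-|\psi}=\av{[S^+,V_0^-]}=m(v)$. By (\ref{form}),
\[
\mu(r)^2\le\|V_0^-\psi\|^2=\sum_ym(\bar v_0\circ\bar v_y).
\]
The operator $\bar v_0\circ\bar v_y$ has size $(C(1+r),C)$ if $|y|\le4(1+r)$,
and size $(C|y|,C|y|^{-6})$ otherwise. By (\ref{shell}),
$\mu(r)^2\le C\mu_*(1+r)^4$. Maximizing over $r$ gives $\mu_*^2\le C\mu_*$,
that is, $\mu_*\le C$.

For an arbitrary operator $A$, only its vector part contributes to
$\av{\psi_\downarrow|A|\psi}$. This part is an average of rotated copies of $A$
with bounded weights, so it has the same size up to a constant. Treating the
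hermitian and antihermitian parts separately, we get for any $A$ of size
$(D,\tau)$
\begin{equation}\label{dilute}
M\,|\av{\psi_\downarrow|A|\psi}|\le CD^2\tau .
\end{equation}

{\it ii) Its correlations are short ranged.} Let $a_x=\bar s_x^-$, and let $d_x$
be either $a_x$ or $[\HH,a_x]$. Both lower $S^z$ by one, transfer an energy at
most $\Delta/3$, and have rapidly decaying tails. The magnetic gap implies
$a_0^\dagger\psi=0$ and $d_ya_z\psi=0$. Hence
\begin{equation}
a_za_0^\dagger d_y\,\psi=a_z[a_0^\dagger,d_y]\,\psi=[a_z,a_0^\dagger d_y]\,\psi .
\end{equation}
Set $D=1+\max(|y|,|z|)$. We use the middle expression if $|y|\ge|z|/2$, and the
last one otherwise. In both cases the operator has size $(CD,C_jD^{-j})$ for
every $j$. Since $\langle\psi|=\sum_z\langle\psi_\downarrow|a_z$, summing
(\ref{dilute}) over $z$ gives
\begin{equation}\label{decay}
M\,|\av{a_0^\dagger d_y}|\le C_j(1+|y|)^{-j}\qquad\text{for every }j .
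\end{equation}

{\it iii) Variational estimate.} The state $\varphi_q=\sum_xe^{iq\cdot x}a_x\psi$
has momentum $k+q$. Its energy lies below $E_0+\Delta$, so it has spin $1/2$.
As $\varphi_0=\psi_\downarrow$, Eq.~(\ref{decay}) gives
\[
\|\varphi_q\|^2=M\sum_ye^{iq\cdot y}\av{a_0^\dagger a_y}\ge1-C|q| .
\]
The quantity $e(q)=\av{\varphi_q|\HH-E_0|\varphi_q}$ is nonnegative and vanishes
at $q=0$. Again by (\ref{decay}),
\[
e(q)\le e(q)+e(-q)
=2M\sum_y\big(\cos(q\cdot y)-1\big)\,\av{a_0^\dagger[\HH,a_y]}\le C|q|^2 .
\]
The variational principle now yields (\ref{band}).

The form of (\ref{band}) is that of one massive particle moving in the plane.
This agrees with the familiar heuristic picture of an odd sample as a liquid
with one unpaired spinon \cite{h00}, but that picture was not assumed.

\section{Conclusion}

The nonmagnetic gap of the KHA closes on all odd samples, and on the even
samples of bounded aspect ratio which have a period with an odd component. This
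holds whether or not the magnetic gap survives. On odd samples a nearly
extensive number of doublets lie within any fixed energy of the lowest one. If
there is a magnetic gap, an extensive number lie inside it. Equations
(\ref{even}) and (\ref{count}) refer to the lowest state of minimal spin. This
is the ground state in the exact spectra \cite{w98,lsm19}, but the proofs do not
rely on it.

The conjecture of ref.~\cite{w98} is not proved in full. For even $N$ we obtain
one additional singlet, which could be a topological partner of the ground state
or a partner due to a broken symmetry. Samples whose periods are all twice a
lattice vector, such as the hexagonal ones with $N=36$ and $48$, escape the
twist argument. For them we only show that a singlet gap of at least
$20\epsilon$ implies (\ref{gamma}). For odd $N$ we show that levels accumulate
at the bottom of the spectrum. We do not show that they fill an interval, or
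that their number is exponential. The constants have not been evaluated, and we
do not expect the exponent $1/6$ to be optimal.

The proofs use only the finite range of the interaction, its rotation and
translation symmetry, and the half-odd spin of the unit cell. They apply equally
to a gapped liquid, a Dirac liquid and an ordered phase. A gapless set of
doublets on odd samples therefore cannot by itself decide between these
pictures of the KHA.

\end{document}
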